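# Presburger Automata by State Separation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A set of integer vectors definable in Presburger arithmetic [Pre29] is recognized by a finite automaton that reads the vectors digit by digit [BHMV94]. The converse fails, as the powers of two show. Given an automaton, one may therefore ask whether its set is Presburger-definable (the *decision problem*), and if so ask for a formula (the *synthesis problem*).

The decision problem was solved by Honkala [Hon86] in dimension one. Muchnik [Muc03] solved it in every dimension, at a multiply exponential cost. Special cases of synthesis were treated in [Lat04, Lug04]. Leroux [Ler05, Ler06] solved both problems in polynomial time for automata that read the least significant digit first. Faster decision procedures have since been found in dimension one [MS13, Mar19]. In arbitrary dimension, Leroux's is the only proof known to us. It develops semi-affine hulls, polyhedra modulo degenerate sets, and their boundaries. It then recovers these objects from the terminal components of the automaton, and removes the components in successive rounds.

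This paper gives a short proof of Leroux's theorem at full strength. The sets lie in $\mathbb Z^m$, the base and the dimension are part of the input, and the automaton reads one digit of one coordinate at a time. The formula we obtain is moreover *existential*. We reduce both problems to telling apart, by a quantifier-free formula, the words that lead to two given states. When the set is Presburger-definable, a lattice, an affine space or a half-space always does this, and linear algebra or linear programming finds it. None of the machinery listed above is needed.

Several ingredients are Leroux's [Ler06], and are proved again here:

- the cyclic reduction, the normal form of Lemma 3, and the handling of signs by moving along a ray (his Chapter 7);
- detectable sets and the way to check detectability (Chapter 4);
- patterns and their residues (Chapter 9);
- the use of one generating vector per transition (Chapters 13 and 14).

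Theorem 7 plays the role of his decomposition theorem and his detectability results. Related decompositions into cosets and half-spaces, for matrix bases, appear in [Bur26, CS26]. Propagating congruences and inequalities along transitions is a familiar technique, see [Gra91, FL05, Ler08]. The simplification has three sources: the reduction to pairs of states, the proof of Theorem 7 by limits along rays in a finite Boolean algebra, and a linear program in place of the boundary computation.

## 2 Notations

This section fixes notations and lists the three classical results on which the proof relies.

### 2.1 Vectors and lattices

The coordinates of $x\in\mathbb Q^m$ are $x[1],\dots,x[m]$, the unit vectors are $\mathbf e_1,\dots,\mathbf e_m$, and $\|x\|=\sum_i|x[i]|$. A *lattice* is a finitely generated subgroup $L$ of $\mathbb Q^m$. We write $\operatorname{vec}(L)$ for its linear span, and $L[1/r]=\bigcup_{k\ge0}r^{-k}L$. For a vector space $V\subseteq\mathbb Q^m$ we put $\Lambda_V=V\cap\mathbb Z^m$. This lattice has rank $\dim V$, and $V\cap k\mathbb Z^m=k\Lambda_V$ for $k\geq1$.

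### 2.2 Formulas and algorithms

*Presburger formulas* are first-order formulas over $\mathbb Z$ built from linear inequalities and linear congruences, with constants written in binary. Congruences and binary constants can be removed at polynomial cost by adding existential variables. We use the following facts.

**(F1)** Every Presburger formula is equivalent to a quantifier-free one [Pre29].

**(F2)** A $\mathbb Z$-basis of the lattice generated by given rational vectors is computable in polynomial time. One can decide in polynomial time whether a rational system of linear equations has an integer solution, and find one if so [Sch86, Chapter 5].

**(F3)** One can decide in polynomial time whether a rational system of linear inequalities has a rational solution, and find one if so [Sch86, Chapter 13].

A vector of $\operatorname{vec}(L)$ lies in $L$ when its coordinates in a $\mathbb Z$-basis are integers. It lies in $L[1/r]$ when their denominators divide a power of $r$. So membership in $L[1/r]$ is decidable in polynomial time. Likewise, if $f$ is a rational affine function of integer variables, then "$f\in L$" can be turned in polynomial time into a conjunction of linear equations and congruences.

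# Part I. Automata and Logic

## 3 Digit Vector Automata

We recall the representation used in [Ler06], with lighter notations.

### 3.1 Words and vectors

Let $r\ge2$ be the base, $m\ge1$ the dimension, and $\Sigma=\{0,\dots,r-1\}$. For a word $u=b_0\cdots b_{h-1}$ over $\Sigma$ and for $x\in\mathbb Q^m$, put
$$[u]=\sum_{j<h}b_j\,r^{\lfloor j/m\rfloor}\,\mathbf e_{1+(j\bmod m)},\qquad t_u=r^{\lfloor h/m\rfloor},\qquad \gamma_u(x)=[u]+t_ux .$$
The word $u$ is *full* if $m$ divides its length, and then $\gamma_{uu'}=\gamma_u\circ\gamma_{u'}$. The map $u\mapsto[u]$ is a bijection from the words of length $km$ onto $\{0,\dots,r^k-1\}^m$.

A *sign vector* is an element of $\{0,-1\}^m$. (In [Ler06] the sign $-1$ is written as the digit $r-1$.) The sign vector $\operatorname{sg}(x)$ of $x\in\mathbb Z^m$ has $-1$ exactly at the negative coordinates of $x$. If $s=\operatorname{sg}(x)$ and $r^k>\|x\|$, then $x-r^ks=[u]$ for a word $u$ of length $km$, and so $x=\gamma_u(s)$.

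### 3.2 Represented sets

A *finite digit vector automaton* (FDVA) consists of:

- a finite set $K$ of states and a transition function $\delta:K\times\Sigma\to K$;
- a set $Q\subseteq K$ of *principal* states, closed under reading full words, and an initial state $q_0\in Q$;
- for each $q\in Q$, a set $F(q)$ of sign vectors, given by a deterministic automaton that reads their coordinates in turn.

Acceptance must depend only on the encoded vector. That is, for each $q\in Q$ there is a set $X_q\subseteq\mathbb Z^m$ such that, for all full words $u$ and sign vectors $s$,
$$\gamma_u(s)\in X_q\iff s\in F(\delta(q,u)).\tag{1}$$
The FDVA *represents* $X=X_{q_0}$. Writing $x\in\mathbb Z^m$ as $\gamma_{u'}(s)$, we get from (1), for every full word $u$,
$$\gamma_u(x)\in X_q\iff x\in X_{\delta(q,u)}.\tag{2}$$

The *size* of the FDVA is $r|K|$ plus the size of the description of $F$. If every $F(q)$ is empty, then $X=\emptyset$, and we set this case aside. Otherwise the automaton of some $F(q)$ has more than $m$ states, so the size bounds $m$.

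A run of length $h$ of an automaton is described by an existential formula with one variable for each letter read and each state visited. This formula has size polynomial in $h$ and in the automaton. In particular, "$s\in F(q)$" is an existential formula of polynomial size.

## 4 Reductions

We reduce both problems first to automata with a loop on the initial state, and then to a question about pairs of states.

### 4.1 Cyclic reduction

Call a state $q$ *cyclic* if it is reached from $q_0$ by a full word, and $\delta(q,w)=q$ for some non-empty full word $w$. A graph search finds the cyclic states, each with such a word of length at most $m|Q|$.

**Proposition 1.** *The set $X$ is Presburger-definable if and only if $X_q$ is Presburger-definable for every cyclic state $q$. Existential formulas for these sets yield one for $X$ in polynomial time.*

*Proof.* The condition is necessary by (2). Conversely, by Euclidean division, any $x\in\mathbb Z^m$ lies in $\gamma_{u'}(\mathbb Z^m)$ for some word $u'$ of length $m|Q|$. Two full prefixes of $u'$ lead to the same state, which is therefore cyclic. So, by (2), $x\in X$ if and only if there are $k<|Q|$, a cyclic state $q$, a word $u$ of length $km$ and a vector $x'$ with
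$$\delta(q_0,u)=q,\qquad x=[u]+r^kx',\qquad x'\in X_q .$$
For each $k$ and $q$, this is an existential formula of polynomial size. ∎

From now on, until Section 10, **we assume that $\delta(q_0,w)=q_0$ for a given non-empty full word $w$.** We write $u\to a$ for $\delta(q_0,u)=a$. We take the product of the automaton with a counter modulo $|w|$, and keep the reachable states. Each state then determines, modulo $|w|$, the length of the words leading to it.

A *block* is a word whose length is a multiple of $|w|$. A *main state* is a state reached by blocks. Main states are principal.

### 4.2 Separation reduction

Let $p,q$ be main states. A *separator* for $(p,q)$ is a quantifier-free formula $S(v,t)$ such that $S([u],t_u)$ is true whenever $u\to p$ and false whenever $u\to q$. Its negation is a separator for $(q,p)$. The pair $(p,q)$ is *critical* if $F(p)\ne F(q)$, which is decidable in polynomial time.

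**Proposition 2.** *From separators $S_{p,q}$ for all critical pairs, an existential formula defining $X$ is computable in polynomial time.*

*Proof.* With $p$ and $q$ ranging over main states, let
$$\theta(v,t,s):=\bigvee_p\Big(s\in F(p)\ \wedge\bigwedge_{q:\,F(q)\ne F(p)}S_{p,q}(v,t)\Big).$$
Let $u\to a$ be a block. At $([u],t_u)$, the inner conjunction over $q$ holds for $p=a$, and it fails whenever $F(p)\neq F(a)$. So $\theta([u],t_u,s)$ is equivalent to $s\in F(a)$. Now fix $x\in\mathbb Z^m$ and let $s=\operatorname{sg}(x)$. By (1),
$$x\in X\iff\theta(x-ts,t,s)\qquad\text{for every power $t$ of $t_w$ with $t>\|x\|$.}$$

We must remove the requirement that $t$ be a power. Let $M\geq1$ bound the absolute values of the integer constants in the separators, and let $N$ be the product of their moduli. At $v=x-ts$, an inequality $\alpha(v)+ct\ge d$, with $\alpha$ a linear form, becomes
$$(c-\alpha(s))\,t\ge d-\alpha(x).$$
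For $t>M(1+\|x\|)$ the right side is less than $t$ in absolute value, so the truth value does not depend on $t$. In this range, $\theta(x-ts,t,s)$ thus depends only on $t$ modulo $N$.

Let $k=\lceil\log_2N\rceil$. Then $N$ is the product of a divisor of $t_w^k$ and an integer coprime to $t_w$. Hence infinitely many powers of $t_w$ are congruent to $t_w^k$ modulo $N$. It follows that $X$ is defined by
$$\exists s,t,v\ \Big(s=\operatorname{sg}(x)\wedge v=x-ts\wedge t>M(1+\|x\|)\wedge t\equiv t_w^k \ (\mathrm{mod}\ N)\wedge\theta(v,t,s)\Big).$$
The terms $\operatorname{sg}(x)$, $ts$ and $\|x\|$ are expressed with one case distinction per coordinate. ∎

## 5 Detectable Sets

In this section we attach affine maps to transitions, and define the sets that the states of the automaton keep track of.

### 5.1 Transitions as affine maps

Let $a$ be a state reached by words of length $i$ modulo $m$, where $0\le i<m$. Put $D_a=(r\mathbb Z)^i\times\mathbb Z^{m-i}$, so that $D_a=\mathbb Z^m$ if $a$ is a main state. For a transition $e=(a,b,a')$, where $a'=\delta(a,b)$, put
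$$\gamma_e(x)=d_e+t_ex,\qquad d_e=b\,\mathbf e_{i+1},\qquad t_e=\begin{cases}r&\text{if }i=m-1,\\1&\text{otherwise.}\end{cases}$$
Then $\gamma_e(D_{a'})\subseteq D_a$, and $\gamma_{ub}=\gamma_u\circ\gamma_e$ whenever $u\to a$. For a path $\pi=e_1\cdots e_h$ we put $\gamma_\pi=\gamma_{e_1}\circ\dots\circ\gamma_{e_h}$.

Let $\xi=[w]/(1-t_w)$ be the fixed point of $\gamma_w$. The *center* of a word $u$ is
$$z_u=\gamma_u^{-1}(\xi)=(\xi-[u])/t_u .$$
Replacing $u$ by $wu$ changes neither its center nor the state it leads to.

### 5.2 Residues

The *residue* of $Y\subseteq\mathbb Z^m$ by a word $u\to a$ is
$$u^{-1}Y=\{x\in D_a:\gamma_u(x)\in Y\}.$$
For a transition $e=(a,b,a')$ we have
$$(ub)^{-1}Y=\{x\in D_{a'}:\gamma_e(x)\in u^{-1}Y\}.\tag{3}$$
The set $Y$ is *detectable* if $u^{-1}Y$ depends only on the state $a$. We then write $Y_a$ for this residue. Detectable sets form a Boolean algebra.

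The set $X$ is detectable. Indeed, let $u\to a$ and $x\in D_a$, with $i$ as above. Let $\pi$ be the path from $a$ that reads the remainders of $x[i+1],\dots,x[m]$ modulo $r$. It ends in a principal state $q$, and $x=\gamma_\pi(x')$ with $x'\in\mathbb Z^m$. By (2), $\gamma_u(x)\in X$ if and only if $x'\in X_q$, and this condition does not involve $u$. By (2) again, the two meanings of $X_q$ agree.

# Part II. Geometry

Throughout this part, $X$ is assumed to be Presburger-definable. The algorithm computes none of the objects introduced here, so their sizes do not matter.

## 6 Conic Sets

We place $X$ in a finite Boolean algebra of detectable sets that is closed under limits along rays.

### 6.1 Faces

Let $\Phi$ be a finite set of linear forms with integer coefficients. Two vectors of $\mathbb Q^m$ lie in the same *face* if each $\alpha\in\Phi$ has the same sign (negative, zero or positive) on both. A face is closed under sums and positive multiples.

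Given also an integer $n\ge1$, a set $Y\subseteq\mathbb Z^m$ is *conic* if membership of $x$ in $Y$ depends only on the face of $x-\xi$ and on $x$ modulo $n$.

**Lemma 3.** *The set $X$ is conic for some $\Phi$ and some $n$ coprime to $r$.*

*Proof.* By (F1), $X$ is a Boolean combination of inequalities $\alpha(x)\ge c$ and of congruences modulo a common integer $n_0$. Let $\Phi$ consist of these forms $\alpha$, and let $n$ be the largest divisor of $n_0$ coprime to $r$.

Suppose that $x-\xi$ and $x'-\xi$ lie in the same face and that $x\equiv x'$ modulo $n$. We have $\gamma_w^j(x)=\xi+t_w^j(x-\xi)$, and likewise for $x'$. For large $j$, the vectors $\gamma_w^j(x)$ and $\gamma_w^j(x')$ therefore satisfy the same inequalities and are congruent modulo $n_0$. So both or neither lie in $X$. By (2), the same holds for $x$ and $x'$. ∎

Fix such $\Phi$ and $n$. Let $\mathcal B$ be the class of sets that are both conic and detectable. It is a finite Boolean algebra, and it contains $X$.

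For $v\in\mathbb Q^m$, let $W(v)$ be the common kernel of the forms of $\Phi$ that vanish at $v$. It contains $v$ and depends only on the face of $v$. Let $V$ be a space of this kind. Its *walls* are the spaces $V\cap\ker\alpha$, with $\alpha\in\Phi$, that differ from $V$. For $x\in V$ we have $W(x)\subseteq V$, with equality exactly when $x$ lies on no wall. The faces on which $W=V$ are thus the open cones into which the walls cut $V$. We call them the *chambers* of $V$.

### 6.2 Limits along rays

For $Y\subseteq\mathbb Z^m$ and $v\in\mathbb Z^m$, put
$$\partial_vY=\{x\in\mathbb Z^m: x+jv\in Y\text{ for infinitely many }j\in\mathbb N\}.$$

**Lemma 4 (Limit lemma).** *Let $Y\in\mathcal B$.*

1. *For $v\in\mathbb Z^m$, the set $\partial_vY$ lies in $\mathcal B$ and is invariant under translation by $n\Lambda_{W(v)}$.*
2. *If $V$ is a vector space and $Y$ is invariant under translation by $n\Lambda_V$, then $Y+\Lambda_V\in\mathcal B$.*

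*Proof.* 1. For large $j$, the sign of $\alpha(x+jv-\xi)$ is that of $\alpha(v)$ if $\alpha(v)\neq0$, and that of $\alpha(x-\xi)$ otherwise. So, for large $j$, whether $x+jv\in Y$ depends only on $j$ and $x$ modulo $n$, and on the signs of $\alpha(x-\xi)$ for the forms that vanish at $v$. Hence $\partial_vY$ is conic and invariant under $n\Lambda_{W(v)}$. It also follows that $\partial_{kv}Y=\partial_vY$ for every $k\ge1$ coprime to $n$.

Now let $u\to a$ and $x\in D_a$. Then $x+jrv\in D_a$ and $\gamma_u(x+jrv)=\gamma_u(x)+j\,rt_u\,v$. As $rt_u$ is coprime to $n$, we have $\gamma_u(x)\in\partial_vY$ if and only if $x+jrv\in Y_a$ for infinitely many $j$. This condition does not involve $u$, so $\partial_vY$ is detectable.

2. For $v\in\Lambda_V$ we have $\partial_vY=Y+\mathbb Zv$, and this set is again invariant under $n\Lambda_V$. Apply part 1 in turn to the vectors of a basis of $\Lambda_V$. ∎

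## 7 Patterns and Atoms

Given a vector space $V$, a *$V$-pattern* is a non-empty set $P\subseteq\mathbb Z^m\cap(\xi+V)$ with $P+n\Lambda_V=P$. Its *period lattice* is $L=\{d\in\mathbb Z^m:P+d=P\}$, and $n\Lambda_V\subseteq L\subseteq\Lambda_V$. We describe the residues of patterns, and then show that patterns and half-spaces separate the atoms of $\mathcal B$.

### 7.1 Residues of a pattern

**Lemma 5.** *Let $P\in\mathcal B$ be a $V$-pattern with period lattice $L$, let $A=\mathbb Z^m\cap(\xi+V)$, and let $u,u'$ be blocks.*

1. *The set $A$ is detectable, and $u^{-1}A$ is empty if and only if $u^{-1}P$ is empty.*
2. *If $u^{-1}P\neq\emptyset$, then $u^{-1}P=u'^{-1}P$ if and only if $z_u-z_{u'}\in L[1/r]$.*

*Proof.* 1. We have $A=P+\Lambda_V$, which lies in $\mathcal B$ by Lemma 4. Suppose $x_0\in u^{-1}A$, and let $x\in P$. Since $t_u$ and $n$ are coprime, $x-\gamma_u(x_0)=t_uy+ny'$ for some $y,y'\in\Lambda_V$. Then $\gamma_u(x_0+y)=x-ny'\in P$. This proves that
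$$P=\gamma_u(u^{-1}P)+n\Lambda_V\qquad\text{whenever }u^{-1}A\ne\emptyset.\tag{4}$$
In particular $u^{-1}P$ is then non-empty. The converse holds because $P\subseteq A$.

2. By prefixing a power of $w$ to the shorter word, we may assume $|u|=|u'|$. Let $d=[u']-[u]=t_u(z_u-z_{u'})$, so that $\gamma_{u'}(x)=\gamma_u(x)+d$ for all $x$. If the two residues are equal, then (4) gives $d\in L$.

Conversely, suppose $r^kd\in L$ for some $k$. Then $d\in\Lambda_V$, so $nd\in L$. As $n$ and $r^k$ are coprime, $d\in L$, and the two residues are equal. ∎

### 7.2 Separating two atoms

An *atom* is a minimal non-empty set of $\mathcal B$. The atoms partition $\mathbb Z^m$, and a set of $\mathcal B$ that meets an atom contains it. We say that $Y$ *occupies* a face $C$ if $Y$ meets $\xi+C$.

**Lemma 6 (Atom lemma).** *Let $Y$ be an atom, and choose $x_0\in Y$ so that $V=W(x_0-\xi)$ has maximal dimension. Then $P=Y+n\Lambda_V$ is a $V$-pattern in $\mathcal B$. For every chamber $C$ of $V$ occupied by $Y$, the sets $Y$ and $P$ agree on $\xi+C$.*

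*Proof.* Let $C$ be a chamber of $V$ occupied by $Y$; the face of $x_0-\xi$ is one. Pick $v\in C\cap n\mathbb Z^m$. Since $Y$ is conic, $\partial_vY$ agrees with $Y$ on $\xi+C$. So $\partial_vY$ meets the atom $Y$. By Lemma 4 it contains $Y$, and hence $P$. On the other hand $\partial_vY\subseteq Y+\mathbb Zv\subseteq P$. Thus $P=\partial_vY$, which gives $P\in\mathcal B$ and the last assertion.

It remains to show that $P\subseteq\xi+V$. Let $x\in P$, and take $j$ large with $x+jv\in Y$. Every form of $\Phi$ that vanishes at $x+jv-\xi$ vanishes at $v$, so $W(x+jv-\xi)\supseteq V$. By maximality these spaces are equal. Hence $x+jv-\xi\in V$, and so $x\in\xi+V$. ∎

**Theorem 7 (Separation theorem).** *Let $Y\ne Y'$ be atoms. At least one of the following holds.*

1. *Some pattern in $\mathcal B$ contains one of them and is disjoint from the other.*
2. *There are an integer linear form $\alpha$ and an integer $c$ with $\alpha>c$ on $Y$ and $\alpha\le c$ on $Y'$.*

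*Proof.* Let $(V,P)$ and $(V',P')$ be given by Lemma 6, and assume that the first alternative fails. Then $Y'\subseteq P$ and $Y\subseteq P'$. The first inclusion gives $V'\subseteq V$, and then $P'\subseteq P$. By symmetry, $V=V'$ and $P=P'$.

Let $C$ and $C'$ be chambers of $V$ occupied by $Y$ and $Y'$ respectively. Since $Y'$ contains $P\cap(\xi+C')$, the atom $Y$ does not occupy $C'$. Join a point of $C$ to a point of $C'$ by a segment that avoids all intersections of two distinct walls. This is possible: once the first endpoint is fixed, the bad second endpoints lie in finitely many proper subspaces of $V$, and these do not cover $C'$.

At some point $v$, the segment passes from a chamber $C_1$ occupied by $Y$ to a chamber $C_2$ that is not. The point $v$ lies on a single wall $H=V\cap\ker\alpha$, so $W(v)=H$. Replacing $\alpha$ by $-\alpha$ if necessary, $\alpha$ is positive on $C$ and $C_1$, and negative on $C_2$ and $C'$. Replace $v$ by a positive multiple in $n\mathbb Z^m$, and put $f(x)=\alpha(x-\xi)$.

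Let $x\in P$ and let $j$ be large. The vector $x+jv$ lies in $P$. It lies in $\xi+C_1$ if $f(x)>0$, and in $\xi+C_2$ if $f(x)<0$. By Lemma 6 it belongs to $Y$ in the first case, and it does not in the second. Since also $\partial_vY\subseteq P$, we get
$$P\cap\{f>0\}\ \subseteq\ \partial_vY\ \subseteq\ P\cap\{f\ge0\}.$$

By both parts of Lemma 4, the set $Z=P\cap(\partial_vY+\Lambda_H)$ lies in $\mathcal B$. It satisfies the same two inclusions, because $f$ is invariant under $\Lambda_H$. Any two points of $P\cap\{f=0\}$ differ by an element of $\Lambda_H$, so $Z$ contains all of these points or none. In both cases $Z=P\cap\{\alpha>c\}$ for some integer $c$.

Now $Z$ contains the points of $Y$ in $\xi+C$, so it contains the atom $Y$. It omits the points of $Y'$ in $\xi+C'$, so it is disjoint from the atom $Y'$. As $Y'\subseteq P$, the second alternative holds. ∎

# Part III. Computing a Formula

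In this part $X$ is no longer assumed to be Presburger-definable, except where stated.

## 8 The Lattice of a State

We attach to each main state a lattice that is computable in polynomial time.

For each state $a$, fix a shortest word $u_a\to a$, and write $z_a$ for its center. In particular $z_{q_0}=\xi$. For a transition $e=(a,b,a')$, put
$$g_e=\gamma_e(z_{a'})-z_a .$$
All these vectors have polynomial size. For a main state $p$, let $L_p$ be the lattice generated by the vectors $g_e$ such that $p$ is reachable from the target of $e$.

**Lemma 8.** *If $p$ is a main state and $u\to p$, then $[u]+t_uz_p\in\xi+L_p$.*

*Proof.* If $u'\to a$ and $e=(a,b,a')$, then $\gamma_{u'b}(z_{a'})=\gamma_{u'}(z_a)+t_{u'}g_e$. Sum these equalities along the run of $u$, starting from $z_{q_0}=\xi$. ∎

**Lemma 9.** *Assume that $X$ is Presburger-definable, and let $P\in\mathcal B$ be a $V$-pattern with period lattice $L$. Then $L_p\subseteq L[1/r]$ for every main state $p$ with $P_p\ne\emptyset$. Moreover $\operatorname{vec}(L_p)=V$ for at least one such state.*

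*Proof.* Let $e=(a,b,a')$ be a transition, and let $\pi$ be a path from $a'$ to $p$ with label $u''$. The blocks $u=u_abu''$ and $u'=u_{a'}u''$ both lead to $p$, so $z_{u'}-z_u\in L[1/r]$ by Lemma 5. But $z_u=\gamma_{e\pi}^{-1}(z_a)$ and $z_{u'}=\gamma_{e\pi}^{-1}(z_a+g_e)$. Hence $g_e$ is $z_{u'}-z_u$ times a power of $r$. This proves the first claim, and in particular $\operatorname{vec}(L_p)\subseteq V$.

For the second claim, let $t$ be a power of $t_w$ larger than the number of states. We count the blocks $u$ with $t_u=t$ and $u^{-1}P\neq\emptyset$. By Lemma 5, they correspond to the classes modulo $t\mathbb Z^m$ that meet $\mathbb Z^m\cap(\xi+V)$. This set is a coset of $\Lambda_V$, so there are $t^{\dim V}$ such blocks.

By Lemma 8, those leading to a given state $p$ have their values $[u]$ in a single translate of $\operatorname{vec}(L_p)$. A point of this translate is determined by $\dim\operatorname{vec}(L_p)$ suitable coordinates. So at most $t^{\dim\operatorname{vec}(L_p)}$ of the blocks lead to $p$. As there are fewer than $t$ states, some $p$ with $P_p\neq\emptyset$ has $\dim\operatorname{vec}(L_p)=\dim V$. ∎

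## 9 Finding Separators

We give three tests on a pair $(p,q)$ of main states. Each test produces a separator when it succeeds, whatever $X$ is. We then show that the tests suffice when $X$ is Presburger-definable.

### 9.1 Three tests

**Lattice test.** It succeeds if $z_p-z_q\notin(L_p+L_q)[1/r]$.

**Affine test.** It succeeds if, for some main state $o$, the set $A=\mathbb Z^m\cap(\xi+\operatorname{vec}(L_o))$ is detectable, with $A_p\ne\emptyset$ and $A_q=\emptyset$.

**Half-space test.** The unknowns are the coefficients of a linear form $\alpha$, a number $\lambda_a$ for each state $a$ from which $p$ is reachable, and a number $\mu_a$ for each state $a$ from which $q$ is reachable. The test succeeds if the following linear system has a rational solution:
$$\lambda_a\le\alpha(d_e)+t_e\lambda_{a'},\qquad \mu_a\ge\alpha(d_e)+t_e\mu_{a'},\qquad \lambda_p\le\mu_q,\qquad\lambda_{q_0}\ge\mu_{q_0}+1.\tag{5}$$
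Each of the first two inequalities is imposed for every transition $e=(a,b,a')$ for which its unknowns exist.

**Proposition 10.** *Each test runs in polynomial time. When it succeeds, a separator for $(p,q)$ is computable in polynomial time.*

*Proof. Lattice test.* The complexity follows from Section 2.2. Take the formula
$$v+tz_p\in\xi+L_p .$$
By Lemma 8 it holds for every $u\to p$. Suppose it held for some $u\to q$. Subtracting the relation of Lemma 8 for $q$ would give $t_u(z_p-z_q)\in L_p+L_q$, and the test would have failed.

*Affine test.* Let $V=\operatorname{vec}(L_o)$. For $u\to a$ we have $u^{-1}A=D_a\cap(z_u+V)$. By (F2) we can find a point of this set or decide that it is empty. For two words $u,u'\to a$, the residues are equal if and only if both are empty or $z_u-z_{u'}\in V$. By (3) and induction on words, $A$ is detectable if and only if $(u_ab)^{-1}A=u_{a'}^{-1}A$ for every transition $(a,b,a')$. So the test runs in polynomial time. If it succeeds, compute $y\in A_p$ and take the formula
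$$v+ty\in\xi+V .$$
For a block $u$, this formula says that $y\in u^{-1}A$. It is therefore a separator.

*Half-space test.* The complexity follows from (F3). Chaining the inequalities (5) along a run gives
$$\alpha([u])+t_u\lambda_p\ge\lambda_{q_0}\quad\text{if }u\to p,\qquad\qquad \alpha([u])+t_u\mu_q\le\mu_{q_0}\quad\text{if }u\to q.$$
Since $\lambda_p\le\mu_q$ and $\mu_{q_0}<\lambda_{q_0}$, the formula $\alpha(v)+t\lambda_p\ge\lambda_{q_0}$, with denominators cleared, is a separator. ∎

### 9.2 Completeness

**Proposition 11.** *If $X$ is Presburger-definable and $(p,q)$ is critical, then one of the tests succeeds on $(p,q)$ or on $(q,p)$.*

*Proof.* Pick a sign vector $s$ that lies in exactly one of $F(p)$ and $F(q)$. Let
$$E_p=\{\gamma_u(s):u\to p\},\qquad E_q=\{\gamma_u(s):u\to q\}.$$
A detectable set $Y$ contains $E_p$ if $s\in Y_p$, and is disjoint from $E_p$ otherwise. So $E_p$ lies in a single atom, and likewise $E_q$. These two atoms differ, because by (1) the set $X$ contains exactly one of $E_p$ and $E_q$. We apply Theorem 7 to them.

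In the first alternative, there is a $V$-pattern $P\in\mathcal B$ with $P_p\ne P_q$. Let $L$ be its period lattice.

- Suppose both residues are non-empty. Then $z_p-z_q\notin L[1/r]$ by Lemma 5, while $L_p+L_q\subseteq L[1/r]$ by Lemma 9. So the lattice test succeeds.
- Suppose one is empty, say $P_q$. By Lemma 5, $A=\mathbb Z^m\cap(\xi+V)$ is detectable, with $A_p\ne\emptyset$ and $A_q=\emptyset$. By Lemma 9, $V=\operatorname{vec}(L_o)$ for some main state $o$. So the affine test succeeds.

In the second alternative, $\alpha\ge c+1$ on $E_p$ and $\alpha\le c$ on $E_q$. Put
$$\lambda_a=\min_{\pi\text{ from }a\text{ to }p}\alpha(\gamma_\pi(s)),\qquad\mu_a=\max_{\pi\text{ from }a\text{ to }q}\alpha(\gamma_\pi(s)).$$
The minimum exists: the values are integers, and they are bounded below because $\gamma_{u_a}(\gamma_\pi(s))\in E_p$. The maximum exists for the same reason. Prefixing a transition to a path gives the first two inequalities of (5). The empty paths give $\lambda_p\le\alpha(s)\le\mu_q$. Finally $\lambda_{q_0}\ge c+1\ge\mu_{q_0}+1$. So the half-space test succeeds. ∎

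### 9.3 Examples

Let $r=2$ and $w=0^m$, and name each main state after the set it represents. The following sets illustrate the three kinds of separator.

| Set $X$ | Critical pair | Separator | Kind |
|---|---|---|---|
| $3\mathbb Z$ | $X$ and $1+3\mathbb Z$ | $v\equiv0 \pmod 3$ | lattice |
| $x[1]=x[2]$ | $X$ and $\emptyset$ | $v[1]=v[2]$ | affine |
| $x[1]\le x[2]$ | $X$ and $\{x[1]<x[2]\}$ | $v[1]\le v[2]$ | half-space |

If $X$ is the set of powers of two, the pair $(\{0\},\emptyset)$ is critical. A word $u$ with $[u]\neq0$ leads to the first state if $[u]$ is a power of two, and to the second otherwise. No separator exists, so all three tests fail.

## 10 The Algorithm

We return to an arbitrary FDVA and assemble the previous results.

1. Compute the cyclic states.
2. Take each cyclic state in turn as the initial state, and prepare the automaton as in Section 4.1. Run the three tests on every critical pair, in both orders. If all of them fail on some pair, answer that $X$ is not Presburger-definable.
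3. Otherwise, build a formula for each cyclic state by Proposition 2, and combine these formulas by Proposition 1.

The algorithm runs polynomially many tests on automata of polynomial size. By Propositions 1, 2 and 10, it takes polynomial time, and any formula it returns defines $X$. If it answers negatively, then by Proposition 11 the set of some cyclic state is not Presburger-definable. By Proposition 1, neither is $X$. This establishes Leroux's theorem, with an existential formula.

**Theorem 12.** *There is a polynomial time algorithm that, given an FDVA in any base $r$ and any dimension $m$, decides whether the represented set $X\subseteq\mathbb Z^m$ is Presburger-definable. When it is, the algorithm outputs an existential Presburger formula defining $X$.*
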